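\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[The modified Saito construction]
{Translations, conformal rescalings and a short proof of the modified Saito construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
David and Strachan showed that the Saito pencil of a Coxeter group can be rescaled to a compatible pair consisting of a metric of constant curvature and a flat metric, and they determined which rescalings give weak quasi-homogeneous pencils. We give a short, direct proof of their theorem. Flatness comes from a translation and a limit, compatibility from the linearity of a conformal change, and the $\mathcal F$-manifold property from a single commutator.
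\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The orbit space of a finite Coxeter group carries two flat metrics: the metric $g$ inherited from Euclidean space and Saito's metric $\tilde g$ \cite{saito}. Dubrovin \cite{orbits} showed that they generate a flat pencil and a Frobenius structure. David and Strachan \cite{DS} replaced Euclidean space by a sphere or a hyperbolic space and found that the analogue of Saito's metric is still flat. Their main theorem \cite[Theorem 15]{DS}, which contains this result \cite[Theorem 2]{DS}, describes the rescaled pair $(h,\tilde h)=(\Omega^2g,\Omega^2\tilde g)$ for an arbitrary factor $\Omega$.

The proof in \cite{DS} draws on the general theory of curved pencils built in \cite{imrn}. It uses the Nijenhuis tensor, a quadratic criterion for compatibility, the correspondence between pencils and weak $\mathcal F$-manifolds, and a theorem of Hertling \cite[Theorem 2.15]{hert}. Flatness is referred to a curvature calculation and to explicit flat coordinates. We know of no other proof. The one given here needs none of these ingredients. It assumes only the Saito--Dubrovin structure, which is the hypothesis of the theorem, and textbook conformal geometry.

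In Section \ref{sai} we observe that the members of the modified pencil are translates of one another, which forces the metric at infinity to be flat. The translation is Dubrovin's device for flat metrics \cite[Lemma 1.2]{orbits}; we apply it to a curved metric and add a limit.

In Section \ref{geom} compatibility is read off from the linearity of the conformal change formulae, once their indices are raised. For flat metrics this form of the formulae is in Ferapontov and Pavlov \cite[Section 3]{FP}, who obtain families of compatible non-local Hamiltonian operators from it; see also \cite{LZ}. We then write the change of connection as a commutator with an operator of rank at most one. A similar operator occurs in the description \cite{DBSS} of the inversion symmetry of \cite[Appendix B]{D}. Section \ref{main} assembles the main theorem. The statements, including formula (\ref{Th}), are due to David and Strachan; our contribution is the shorter argument.

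We first fix the definitions and state the results that are assumed.

\subsection{Pencils of metrics and $\mathcal F$-manifolds}

All objects are holomorphic. The results hold equally for smooth $\Omega$ on the real points, with the same proofs. A metric $k$ is also regarded as a map $TM\to T^*M$, with inverse $k^*$. Its Levi-Civita connection is $\nabla^k$, and $R^k_{X,Y}=[\nabla^k_X,\nabla^k_Y]-\nabla^k_{[X,Y]}$. The letters $X,Y,Z,V$ denote vector fields and $\alpha,u,v$ denote $1$-forms.

To a metric $k$ attach the triple
\[
J(k):=\bigl(k^*,\ k^*\nabla^k,\ k^*R^k\bigr),
\]
whose last two entries send $\alpha$ to $k^*\nabla^k_X\alpha$ and $k^*R^k_{X,Y}\alpha$. Given metrics $h,\tilde h$ and a constant $\lambda$, put $h_\lambda^*:=h^*+\lambda\tilde h^*$. The pair is \emph{compatible} \cite{mok} if
\[
J(h_\lambda)=J(h)+\lambda J(\tilde h)
\]
for all $\lambda$, wherever $h_\lambda^*$ is non-degenerate. A compatible pair of flat metrics is a \emph{flat pencil}. The remaining notions are taken from \cite{DS}.

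\begin{defn}
Let $(h,\tilde h)$ be a compatible pair and $E$ a vector field.
\begin{enumerate}
\item The pair is \emph{weak quasi-homogeneous}, with Euler field $E$, if $\nabla^hE=\frac D2\Id$ and $L_E\tilde h=\tilde D\tilde h$ for functions $D,\tilde D$ whose difference is constant.
\item Put $u\circ_hv:=\nabla^h_{h^*u}v-\nabla^{\tilde h}_{h^*u}v$ and
\[
T_h(v):=h(E)\circ_hv=\nabla^h_Ev-\nabla^{\tilde h}_Ev .
\]
The pair is \emph{regular} if $T_h$ is invertible. Its \emph{associated multiplication} is then $u\bullet_hv:=u\circ_hT_h^{-1}(v)$, carried to $TM$ by $\tilde h$.
\end{enumerate}
\end{defn}

\begin{defn}
The data $(M,\bullet,\tilde h,E)$ form an \emph{$\mathcal F$-manifold} if:
\begin{enumerate}
\item $\bullet$ and $\tilde h$ make every tangent space a commutative Frobenius algebra with identity;
\item $E$ is invertible for $\bullet$, and $L_E$ rescales $\tilde h$ and $\bullet$ by functions;
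\item $\tilde h\bigl(\nabla^{\tilde h}_X(\bullet)(Y,Z),V\bigr)$ is symmetric in $X,Y,Z,V$.
\end{enumerate}
For a \emph{weak} $\mathcal F$-manifold, (3) is relaxed to symmetry in $X,Y$ when $X=E$.
\end{defn}

\subsection{The Saito pencil}

Let $W$ be an irreducible finite Coxeter group of rank $n\geq2$, acting orthogonally in the coordinates $x^1,\dots,x^n$. Basic invariants $t^1,\dots,t^n$, of degrees $d_1>d_2\geq\dots>d_n=2$, are coordinates on $M=\mathbb C^n/W$. We take $t^n=\sum_a(x^a)^2$ and set
\[
g^{ij}=\sum_a\frac{\partial t^i}{\partial x^a}\frac{\partial t^j}{\partial x^a},\qquad
e=\frac{\partial}{\partial t^1},\qquad
E=\sum_id_it^i\frac{\partial}{\partial t^i},\qquad
\tilde g^*=\frac1{d_1}L_eg^* .
\]
Off the discriminant, $g$ is the Euclidean metric and $E$ is the radial field. Statements about $g$ and its rescalings refer to this open set. Since $g^*\dd t^n=2E$ and $[e,E]=d_1e$, we have
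\begin{equation}\label{theta}
\theta:=g(E)=\tilde g(e)=\tfrac12\dd t^n,\qquad L_Eg=2g,\qquad L_E\tilde g=(d_1+2)\tilde g .
\end{equation}
The conventions of \cite{DS} agree with these up to constant factors. We have kept the normalization of $t^n$ that produces the curvature $4cd$ below; a constant factor in $\tilde g$ affects none of the conclusions.

\begin{thm}[Saito, Dubrovin]\label{SD}
The tensor $\tilde g^*$ is non-degenerate on $M$, and is constant and anti-diagonal in a suitable basis $\{t^i\}$, called a Saito basis. The pair $(g,\tilde g)$ is a regular flat pencil. Its associated multiplication $\bullet$ makes $(M,\bullet,\tilde g,E)$ a Frobenius manifold with identity $e$. In particular, off the discriminant it is an $\mathcal F$-manifold, and $g^*\tilde g=E\bullet$.
\end{thm}

See \cite[Theorem 1 and Section 2]{orbits} and \cite[Theorem 2.1 and Example 2.1]{flat}. We fix a Saito basis, and always carry $\bullet$ to $T^*M$ by $\tilde g$, so that its identity there is $\theta$. The definition of the associated multiplication then reads
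\begin{equation}\label{diffg}
\nabla^g_Xv-\nabla^{\tilde g}_Xv=g(X)\bullet T_g(v).
\end{equation}

\subsection{Conformal changes}

Let $\Omega$ be a nowhere vanishing function, $\omega:=\dd\Omega/\Omega$ and $\hat k:=\Omega^2k$. The classical formulae \cite[Theorem 1.159]{besse}, with our sign for the curvature, are
\begin{align}
\nabla^{\hat k}_XY&=\nabla^k_XY+\omega(X)Y+\omega(Y)X-k(X,Y)k^*\omega,\label{vec}\\
\nabla^{\hat k}_X\alpha&=\nabla^k_X\alpha-\omega(X)\alpha-\alpha(X)\omega+k^*(\alpha,\omega)k(X),\label{form}\\
R^{\hat k}_{X,Y}Z&=R^k_{X,Y}Z+k(SX,Z)Y-k(SY,Z)X+k(X,Z)SY-k(Y,Z)SX,\label{curv}
\end{align}
where
\begin{equation}\label{S}
SX:=k^*\nabla^k_X\omega-\omega(X)k^*\omega+\tfrac12k^*(\omega,\omega)X .
\end{equation}
We also recall that Riemann's model metric $\bigl(c\sum(x^a)^2+d\bigr)^{-2}\sum(\dd x^a)^2$ has constant sectional curvature $4cd$.

\section{The modified Saito construction by translation}\label{sai}

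\begin{thm}\label{flatthm}
Let $c,d$ be constants, not both zero, and let $\Omega=(ct^n+d)^{-1}$. On the set where $ct^n+d\neq0$, the metric $h=\Omega^2g$ has constant sectional curvature $4cd$ and the metric $\tilde h=\Omega^2\tilde g$ is flat.
\end{thm}

\begin{proof}
In the coordinates $x^a$, the metric $h$ is Riemann's model, so it has curvature $4cd$.

The polynomial $g^{ij}$ has degree $d_i+d_j-2<2d_1$, so it is at most linear in $t^1$. As $\Omega$ does not involve $t^1$,
\[
h^{ij}(t^1+d_1\lambda,t^2,\dots,t^n)=h^{ij}(t)+\lambda\tilde h^{ij}(t).
\]
Thus $h_\lambda$ is a translate of $h$, and it too has curvature $4cd$.

Multiplying an inverse metric by $\varepsilon\neq0$ multiplies its sectional curvature by $\varepsilon$. Hence the inverse metric
\[
\tilde h^*+\varepsilon h^*=\varepsilon h^*_{1/\varepsilon}
\]
has curvature $4cd\,\varepsilon$. Near any point with $ct^n+d\neq0$ it is non-degenerate for all small $\varepsilon$, including $\varepsilon=0$, so its curvature tensor is continuous in $\varepsilon$. Letting $\varepsilon\to0$ gives $R^{\tilde h}=0$.
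\end{proof}

\noindent\textbf{Remark.} Any curvature $s\neq0$ is obtained by taking $c=s/4$ and $d=1$. The inverse metrics $h^*$ and $\tilde h^*$ are polynomial, hence defined on all of $\mathbb C^n/W$. For real $c,d$, the set $ct^n+d\neq0$ contains all of $\mathbb R^n/W$ if $cd>0$. If $cd<0$ it contains $\mathbb H^n/W$, where $\mathbb H^n$ is the ball $\sum(x^a)^2<-d/c$. In \cite{DS} the corresponding complex domains are written $\mathbb C^n/W$ and $\mathbb H^n\otimes\mathbb C/W$. For either sign the covariant metrics have a pole along the complex hypersurface $ct^n+d=0$, so its removal has to be understood there as well.

\section{Conformal rescalings of the pencil}\label{geom}

In this Section $\Omega$ is any nowhere vanishing function on an open set $M_0$, and $(h,\tilde h)=(\Omega^2g,\Omega^2\tilde g)$. The first Proposition applies to every compatible pair $(g,\tilde g)$.

\begin{prop}\label{comp}
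The pair $(h,\tilde h)$ is compatible.
\end{prop}

\begin{proof}
Apply $k^*$ to (\ref{form}), and put $Z=k^*\alpha$ in (\ref{curv}). Since the curvature of a metric commutes with raising an index,
\begin{align*}
\Omega^2\,\hat k^*\alpha&=k^*\alpha,\\
\Omega^2\,\hat k^*\nabla^{\hat k}_X\alpha&=k^*\nabla^k_X\alpha-\omega(X)k^*\alpha-\alpha(X)k^*\omega+k^*(\alpha,\omega)X,\\
\Omega^2\,\hat k^*R^{\hat k}_{X,Y}\alpha&=k^*R^k_{X,Y}\alpha+\alpha(SX)Y-\alpha(SY)X+\alpha(X)SY-\alpha(Y)SX .
\end{align*}
By (\ref{S}), $S$ is linear in $(k^*,k^*\nabla^k)$. So $J(\Omega^2k)$ is obtained from $J(k)$ by a linear map that depends only on $\Omega$. As $h_\lambda=\Omega^2g_\lambda$, this map takes the identity $J(g_\lambda)=J(g)+\lambda J(\tilde g)$ to $J(h_\lambda)=J(h)+\lambda J(\tilde h)$.
\end{proof}

\begin{prop}\label{mul}
We have
\begin{equation}\label{Th}
T_h(v)=T_g(v)+g^*(v,\omega)\,\theta-\tilde g^*(v,\omega)\,\tilde g(E).
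\end{equation}
If $(h,\tilde h)$ is regular, its associated multiplication on $TM_0$ is $\bullet$.
\end{prop}

\begin{proof}
Let $w$ be the right-hand side of (\ref{Th}). From $g^*\tilde g=E\bullet$ we get $g(X)=\tilde g(E^{-1}\bullet X)$, and so $\tilde g(X)=g(X)\bullet\tilde g(E)$. Subtracting the two instances of (\ref{form}) and using (\ref{diffg}) gives
\begin{align*}
\nabla^h_Xv-\nabla^{\tilde h}_Xv
&=g(X)\bullet T_g(v)+g^*(v,\omega)g(X)-\tilde g^*(v,\omega)\tilde g(X)\\
&=g(X)\bullet w .
\end{align*}
For $X=E$ this says $T_h(v)=w$. For $X=h^*u$ it then says $u\circ_hv=\Omega^{-2}u\bullet T_h(v)$. In the regular case, therefore, $u\bullet_hv=\Omega^{-2}u\bullet v$, and
\[
\tilde h(X)\bullet_h\tilde h(Y)=\Omega^2\,\tilde g(X)\bullet\tilde g(Y)=\tilde h(X\bullet Y).\qedhere
\]
\end{proof}

\begin{prop}\label{f}
The pair $(h,\tilde h)$ is weak quasi-homogeneous with Euler field $E$ if and only if $\dd\Omega\wedge\theta=0$. In that case $(M_0,\bullet,\tilde h,E)$ is an $\mathcal F$-manifold.
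\end{prop}

\begin{proof}
By (\ref{theta}), $L_Eh=Dh$ and $L_E\tilde h=(D+d_1)\tilde h$ with $D=2+2\omega(E)$. Splitting $\nabla^hE$ into its symmetric and skew parts,
\[
2h(\nabla^h_XE,Y)=D\,h(X,Y)+\dd\bigl(h(E)\bigr)(X,Y).
\]
So $\nabla^hE$ is a multiple of $\Id$, necessarily $\frac D2\Id$, exactly when $h(E)=\Omega^2\theta$ is closed. Since $\theta$ is closed, this means $\dd\Omega\wedge\theta=0$. Together with Proposition \ref{comp}, this proves the first claim.

Suppose now that $\omega=f\theta$ for a function $f$. Axioms (1) and (2) of an $\mathcal F$-manifold pass directly from $\tilde g$ to $\tilde h$. The tensor in (3) is symmetric in $Y,Z,V$ because $\tilde h(Y\bullet Z,V)$ is. It remains to prove symmetry in $X,Y$.

Define endomorphisms $C_XZ:=X\bullet Z$ and $PZ:=\omega(Z)e$. Since $\theta(X\bullet Z)=\tilde g(X,Z)$ and $\tilde g^*\omega=fe$,
\[
[C_X,P]Z=\omega(Z)X-\tilde g(X,Z)\tilde g^*\omega .
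\]
Hence (\ref{vec}) becomes
\[
A_X:=\nabla^{\tilde h}_X-\nabla^{\tilde g}_X=\omega(X)\Id+[C_X,P].
\]
By the Leibniz rule,
\[
\nabla^{\tilde h}_X(\bullet)(Y,\cdot)=\nabla^{\tilde g}_X(\bullet)(Y,\cdot)-C_{A_XY}+[A_X,C_Y].
\]
The first term on the right is symmetric in $X,Y$ by Theorem \ref{SD}. The second is symmetric because both connections are torsion-free. The third is
\[
[[C_X,P],C_Y]=C_XPC_Y+C_YPC_X-PC_{X\bullet Y}-C_{X\bullet Y}P,
\]
which is symmetric too.
\end{proof}

\section{The modified Saito construction completed}\label{main}

We can now prove the main theorem of \cite{DS}. A function is said to depend only on $t^n$ if it does so locally.

\begin{thm}[David--Strachan]
Let $(g,\tilde g)$ be the flat pencil of the Frobenius manifold $(M,\bullet,\tilde g,E)$, where $M=\mathbb C^n/W$, and let $\{t^i\}$ be a Saito basis. Let $\Omega$ be a nowhere vanishing function on an open set $M_0$, and put $h=\Omega^2g$ and $\tilde h=\Omega^2\tilde g$.
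\begin{enumerate}
\item For every $\Omega$, the pair $(h,\tilde h)$ is compatible.

\item It is weak quasi-homogeneous with Euler field $E$ precisely when $\Omega$ depends only on $t^n$. If in addition it is regular, then the weak $\mathcal F$-manifold associated with it is $(M_0,\bullet,\tilde h,E)$, and this is an $\mathcal F$-manifold.

\item Let $\Omega=(ct^n+d)^{-1}$, where $c,d$ are non-zero constants. On the domain $ct^n+d\neq0$ the pair is weak quasi-homogeneous, $\tilde h$ is flat, and $h$ has constant sectional curvature $4cd$. The pair is regular exactly at the points of this domain where
\[
t^n\neq\frac dc\qquad\text{and}\qquad t^n\neq\frac{(1-d_1)d}{(1+d_1)c}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Proposition \ref{comp}. Part (2) follows from Propositions \ref{mul} and \ref{f}, since $\theta=\frac12\dd t^n$. Part (2) and Theorem \ref{flatthm} give all of part (3) except regularity.

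For this, let $\Omega$ be any function of $t^n$. Write $\omega=f\theta$ and $\rho:=\omega(E)=ft^n$. A torsion-free connection satisfies $\nabla_Ev=L_Ev-v(\nabla E)$. As $\nabla^gE=\Id$ and $\nabla^{\tilde g}E=\mathrm{diag}(d_i)$, it follows that $T_g(\dd t^i)=(d_i-1)\dd t^i$. Since $g^*\omega=fE$ and $\tilde g^*\omega=fe$, formula (\ref{Th}) gives
\[
T_h(\dd t^i)=(d_i-1)\,\dd t^i+\tfrac12fd_it^i\,\dd t^n-f\delta^i_1\,\tilde g(E).
\]
This lies in the span of $\dd t^i,\dots,\dd t^n$, so $T_h$ is triangular. The coefficient of $\dd t^1$ in $\tilde g(E)$ is $\tilde g(E,e)=\theta(E)=t^n$. Therefore
\[
\det T_h=(d_1-1-\rho)(1+\rho)\prod_{i=2}^{n-1}(d_i-1),
\]
and the last product is non-zero. For $\Omega=(ct^n+d)^{-1}$ we have $\rho=-2ct^n/(ct^n+d)$, so
\[
1+\rho=\frac{d-ct^n}{ct^n+d},\qquad
d_1-1-\rho=\frac{(d_1+1)ct^n+(d_1-1)d}{ct^n+d}.
\]
These vanish exactly at the two excluded values of $t^n$.
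\end{proof}

\noindent\textbf{Example.} For the dihedral group $I_2(m)$, $m\geq3$, put $z_\pm=x^1\pm ix^2$, $t^1=z_+^m+z_-^m$ and $t^2=z_+z_-$. Then
\[
h_\lambda^*=(ct^2+d)^2
\begin{pmatrix}4m^2(t^2)^{m-1}&2m(t^1+\lambda/m)\\ 2m(t^1+\lambda/m)&4t^2\end{pmatrix}.
\]
As in Section \ref{sai}, the parameter $\lambda$ only translates $t^1$. The limiting metric $\tilde h=\dd t^1\,\dd t^2/(ct^2+d)^2$ is visibly flat.

\end{document}
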